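# Optimal suppression of the spin mixing instability in a spin-1 Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the dynamical instability of a homogeneous spin-1 condensate can be suppressed by switching its spin exchange energy between $\pm d$. Cosine modulation and fixed decoupling cycles leave a growth rate of order $d$, however fast they are run. We prove that for switching on a clock of step $\tau\to0$, the smallest possible growth rate, maximized over all wave vectors and spin states, is $[1+o(1)]\,d^2\tau/(4\ln2)$, and we construct sequences that attain it. At the same mean switching rate, no other pulse timing is asymptotically better by more than 13%. We also prove that the underlying random protocol freezes spin mixing in a harmonic trap up to times of order $1/\tau$, for the full three-dimensional Gross-Pitaevskii equation and every initial state of finite energy.

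---

A rapid drive can hold an unstable system in place, as the Kapitza pendulum shows. The drive must be faster than the natural frequencies of the system. A continuous medium has modes at arbitrarily high frequencies, so a faster drive may only hand the instability to another mode.

This difficulty arises in a ferromagnetic spin-1 condensate, whose unstable spin mixing dynamics produces spin domains [1] and limits its use in magnetometry. Zhang, Sun, Chapman, and You [2] proposed to modulate the spin exchange interaction with an optical Feshbach resonance. They showed that a cosine modulation localizes the single-mode dynamics, weakens the instability, and moves it to a larger wave vector. Their simulations of a trapped gas showed no domains. Ning *et al.* [3] then compared periodic, concatenated, and Uhrig sequences that reverse the sign of the interaction at fixed magnitude. The concatenated sequence did best, but the growth rate of each sequence hardly changed as its period was shortened. Zeeman pulses have also been used to control the single-mode dynamics [4], and multitone drives suppress instabilities within a band of a shaken lattice [5].

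Ideas from other fields suggest how to do better. A broadband pump lowers parametric growth rates in plasmas [6]. To leading order in weak noise, the growth rate of an oscillator is set by the noise spectrum at twice its frequency [7]. Randomized decoupling of a bounded Hamiltonian accumulates errors diffusively [8]. These results do not identify the best sign sequence for a condensate, nor do they control its nonlinear dynamics.

Here we solve the optimization problem for fast clocked sequences. We derive a lower bound valid for every period, including periods far beyond the reach of an average Hamiltonian expansion, and construct sequences that meet it. We then prove localization in a trap with neither linearization nor the single-mode approximation.

With $\hbar=1$ and no magnetic field, the mean field obeys

$$
i\partial_t\psi=\Big[-\frac{\nabla^2}{2M}+V+c_0|\psi|^2\Big]\psi+c_2(t)\,(\psi^\dagger\vec F\psi)\cdot\vec F\psi, \tag{1}
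$$

where $\vec F$ are the spin-1 matrices. We begin with $V=0$ and uniform density $n$, and write

$$
\mu=c_0n\ge0,\qquad g(t)=c_2(t)n,\qquad G(t)=\int_0^tg(s)\,ds .
$$

A *modulation* is a piecewise smooth function $g=\sum_j\hat g_je^{ij\Omega t}$ of any period $T=2\pi/\Omega$, with zero mean and $|g|\le d$. It is a *sign sequence* if $g=\pm d$ at all times, which is the control model of Ref. [3].

Up to a rotation and a phase, a normalized spinor with spin length $f\in[0,1]$ is $\zeta=(\sqrt{1+f},0,\sqrt{1-f})^T/\sqrt2$. Put $\psi=\sqrt n\,e^{-i\mu t-ifGF_z}(\zeta+\xi)$. Then $\xi=0$ is the exact spin mixing orbit. A small perturbation proportional to $\cos\vec k\cdot\vec r$ or $\sin\vec k\cdot\vec r$ satisfies

$$
i\dot\xi=\varepsilon\xi+2\mu\,\mathrm{Re}(\zeta^\dagger\xi)\,\zeta+2g\,\mathrm{Re}(\zeta^\dagger\vec F\xi)\cdot\vec F\zeta,\qquad \varepsilon=\frac{k^2}{2M}. \tag{2}
$$

Expand $\xi=\xi_0|0\rangle+\xi_1\zeta_\perp+\xi_2\zeta$, with $\zeta_\perp=(\sqrt{1-f},0,-\sqrt{1+f})^T/\sqrt2$. Set $\kappa=\sqrt{1-f^2}$ and $E=\sqrt{\varepsilon(\varepsilon+2\mu)}$. Equation (2) splits into two branches of the form

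$$
i\dot a=\omega a+g(t)\,(Aa+B\bar a). \tag{3}
$$

The transverse branch has $a=\xi_0$, $\omega=\varepsilon$, $A=1$, and $B=\kappa$. The longitudinal branch has

$$
a=\big(\xi_1,\ \sqrt{E/\varepsilon}\,\mathrm{Re}\,\xi_2+i\sqrt{\varepsilon/E}\,\mathrm{Im}\,\xi_2\big)^T,\qquad \omega=\mathrm{diag}(\varepsilon,E),
$$

and $A=B=bb^T$ with $b=(\kappa,f\sqrt{\varepsilon/E})^T$. In both branches $A$ is real symmetric with $\|A\|\le1$, $B=bb^T$ for a real $b$ with $|b|\le1$, and $\|\omega-\varepsilon\|\le\mu$.

The real-linear propagator $U(t)$ of Eq. (3) has unit determinant, and $0\le\ln\|U(t)\|\le td$. The Floquet growth rate is $\gamma=\lim_{t\to\infty}t^{-1}\ln\|U(t)\|\le T^{-1}\ln\|U(T)\|$. We measure a modulation by $\Gamma$, the supremum of $\gamma$ over both branches, all $\varepsilon>0$, and all $f$. The unmodulated ferromagnet, $g=-d$, has $\Gamma=d$.

Speeding up a fixed waveform gains only a constant factor. For $f=0$ and $\varepsilon=j\Omega/2$, first-order perturbation theory in the transverse branch gives $U(T)a=\pm(a-iT\hat g_{-j}\bar a)+O(d^2T^2)$ for $|a|=1$. Hence $\gamma=|\hat g_j|+O(d^2T)$. At high frequency a rate $d/2$ survives for the cosine, and $2d/\pi$ for the square wave, as found for a scalar gas in Ref. [3].

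Let $\Gamma_{\rm clock}(\tau)$ be the infimum of $\Gamma$ over sign sequences that switch only at multiples of $\tau$. Our main result is that, for fixed $d$ and $\mu$,

$$
\lim_{\tau\to0}\frac{\Gamma_{\rm clock}(\tau)}{d^2\tau}=\frac1{4\ln2},\qquad\text{and}\qquad \Gamma_{\rm clock}(\tau)\le2d^2\tau\quad\text{for every }\tau . \tag{4}
$$

Let $\Gamma_{\rm free}(\nu)$ be the infimum over sign sequences with arbitrary timing and on average at most $\nu$ reversals per unit time. This class contains the concatenated and Uhrig sequences of every order. As $\nu\to\infty$,

$$
\frac3{16}-o(1)\le\frac{\nu\,\Gamma_{\rm free}(\nu)}{d^2}\le\frac{\pi^2}{96\ln^22}+o(1). \tag{5}
$$

The two constants are $0.1875$ and about $0.214$.

We first prove the lower bounds, for which the transverse branch suffices. The argument adapts the method of trace formulas for Dirac operators and strings [9]. Continue the equations for $(a,\bar a)$ to complex energy $z$:

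$$
i\dot u=(z+g)u+\kappa gv,\qquad -i\dot v=(z+g)v+\kappa gu, \tag{6}
$$

with $u(0)=1$ and $v(0)=0$. For real $z=\varepsilon$ one has $|u|^2-|v|^2=1$ and $\|U\|=|u|+|v|$. This defines $\gamma(\varepsilon)\ge0$ also at the unphysical energies $\varepsilon<0$.

For $\eta=\mathrm{Im}\,z\ge0$, the derivative of $|u|^2-|v|^2$ is $2\eta(|u|^2+|v|^2)\ge0$. Thus $r=v/u$ is analytic in $z$ and $|r|<1$. It satisfies

$$
r(t)=i\int_0^te^{2iz(t-s)}g(s)\,[\kappa+2r(s)+\kappa r(s)^2]\,ds . \tag{7}
$$

For $t$ a multiple of $T$, define

$$
\Phi_t(z)=-\frac{i\kappa}{t}\int_0^tg\,r\,ds .
$$

Then $|\Phi_t|\le d$. On the real axis, $\mathrm{Re}\,\Phi_t=t^{-1}\ln|u(t)|$, which tends to $\gamma$.

At $z=0$ the solution depends on time only through $G$. Since $G(t)=0$, we have $v(t)=0$ there and $\Phi_t(0)=0$. For large $z$, put $\tilde u=e^{izt+iG}u$ and $\tilde v=e^{izt-iG}v$, so that

$$
\dot{\tilde u}=-i\kappa ge^{2iG}\tilde v,\qquad \dot{\tilde v}=2iz\tilde v+i\kappa ge^{-2iG}\tilde u .
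$$

On a fixed time interval, both functions are bounded uniformly for $\eta\ge0$. An integration by parts gives $\tilde v=O(1/|z|)$, and then $\tilde u=1+O(1/|z|)$ and $\Phi_t=O(1/|z|)$.

Cauchy's theorem now gives $\int\Phi_t(\varepsilon)\,d\varepsilon/\varepsilon=0$. On the real axis,

$$
0\le\mathrm{Re}\,\Phi_t\le T^{-1}\ln\|U(T)\|\le|v(T)|/T=O(\min\{|\varepsilon|,1/|\varepsilon|\}).
$$

Dominated convergence as $t\to\infty$ yields the sum rule

$$
\int_0^\infty\frac{\gamma}{\varepsilon}\,d\varepsilon=\int_{-\infty}^0\frac{\gamma}{|\varepsilon|}\,d\varepsilon . \tag{8}
$$

Off the real axis, Eq. (7) gives $|r|\le2d/\eta$. Dropping $2r+\kappa r^2$ from Eq. (7) therefore changes $\Phi_t$ by at most $3d^3/\eta^2$. The remaining part of $\Phi_t$ tends to $\kappa^2\sum_j|\hat g_j|^2/(ij\Omega-2iz)$. The bounded harmonic function $\mathrm{Re}\,\Phi_t$ is the Poisson integral of its boundary values. With $P_\eta(x)=\eta/[\pi(x^2+\eta^2)]$ we obtain

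$$
\Big|(P_\eta*\gamma)(x)-\frac{\pi\kappa^2}{2}\sum_j|\hat g_j|^2P_\eta\Big(x-\frac{j\Omega}2\Big)\Big|\le\frac{3d^3}{\eta^2}. \tag{9}
$$

The error does not depend on the period. Multiplying by $\pi\eta$ and letting $\eta\to\infty$ recovers the standard trace formula

$$
\int_{-\infty}^\infty\gamma\,d\varepsilon=\frac\pi2\,\kappa^2\langle g^2\rangle, \tag{10}
$$

where the brackets denote a time average. Equations (8) and (10) show that every nonzero modulation leaves unstable physical modes whenever $f<1$.

To make this quantitative, set

$$
\delta=d\tau<1,\qquad\theta=2\varepsilon\tau,\qquad y(\theta)=\frac{\gamma}{d^2\tau},\qquad Y=\sup_{\theta>0}y .
$$

Let $m$ be the measure with masses $\pi|\hat g_j/d|^2$ at the points $\theta_j=j\Omega\tau$. It is even, has no mass at zero, and has total mass at most $\pi$. With $\eta$ rescaled like $\varepsilon$, Eqs. (9) and (10) give

$$
|P_\eta*y-\kappa^2P_\eta*m|\le12\delta/\eta^2,\qquad \int y\,d\theta\le\pi .
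$$

We must rule out that much of the gain lies just below $\theta=0$. For $0<\varepsilon\le d$, write $a=x+ip$ and consider $I=(1+\kappa)x^2+(1-\kappa+\varepsilon/d)p^2$. Equation (3) gives

$$
\dot I=2\varepsilon xp\,[2\kappa-\varepsilon/d-(1+\kappa)g/d]\le4\sqrt{\varepsilon d}\;I .
$$

Thus $\gamma\le2\sqrt{\varepsilon d}$, or $y\le\sqrt{2\theta/\delta^3}$. Splitting the left side of Eq. (8) at $\theta=\delta^3$ and $\theta=1$ gives

$$
\int_{-\infty}^0\frac{y}{|\theta|}\,d\theta\le2\sqrt2+3Y\ln\frac1\delta+\pi . \tag{11}
$$

Now fix an even, nonnegative, bounded, integrable Lipschitz function $\varphi$. Take $\eta=\delta^{1/3}$ and $K=\delta^{1/6}$, and let $\varphi_K$ be $\varphi$ set to zero for $\theta<-K$. On $\theta\ge0$ we have $P_\eta*\varphi_K\ge\varphi-o(1)$ uniformly. On $\theta<0$ we have $P_\eta*\varphi_K\le CK/|\theta|$, with $C$ depending only on $\varphi$. Consequently,

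$$
\begin{aligned}
\frac{\kappa^2}2\int\varphi\,dm&\le\kappa^2\int(P_\eta*\varphi_K)\,dm+o(1)
=\int(P_\eta*\varphi_K)\,y\,d\theta+o(1)\\
&\le Y\int\varphi_K\,d\theta+CK\int_{-\infty}^0\frac y{|\theta|}\,d\theta+o(1).
\end{aligned}
$$

Inserting Eq. (11), we find

$$
\kappa^2\int\varphi\,dm\le Y\int\varphi\,d\theta+(1+Y)\,o(1) \tag{12}
$$

as $\delta\to0$, uniformly over all modulations.

For a clocked sequence, $|\hat g_j/d|$ is the modulus of a discrete Fourier coefficient of the signs, multiplied by $|\sin(\theta_j/2)/(\theta_j/2)|$. Parseval's identity therefore reads

$$
\int_{(-\pi,\pi]}h\,dm=\pi,\qquad h(\theta)=\frac{(\theta/2)^2}{\sin^2(\theta/2)} .
$$

Also $\int_{-\pi}^\pi h\,d\theta=4\pi\ln2$. Choose $\varphi\ge h$ on $[-\pi,\pi]$ with integral arbitrarily close to this value. Equation (12) gives $Y\ge\kappa^2/(4\ln2)-o(1)$.

For arbitrary timing put $\tau=1/\nu$. A window of length $s\tau$ contains a reversal for at most a fraction $s$ of its positions, so

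$$
\frac1\pi\int\cos(s\theta)\,dm=\frac{\langle g(t)g(t+s\tau)\rangle}{d^2}\ge1-2s .
$$

Average this over $0\le s\le3/4$ with the density $\frac83(1-\frac43s)$. The result is $\int\varphi\,dm\ge\pi/2$ for $\varphi=\sin^2(3\theta/8)/(3\theta/8)^2$, whose integral is $8\pi/3$. Hence $Y\ge3\kappa^2/16-o(1)$.

Taking $f=0$ proves the lower bounds in Eqs. (4) and (5). For any other spin state they hold with an extra factor $1-f^2$.

We turn to the construction. Suppose a sequence is assembled from independent, identically distributed blocks of signs, drawn from a finite list. Let $T_b$ and $U_b$ be the duration and propagator of a block. Assume that

$$
\mathbb E\ln|U_ba|\le\lambda\,\mathbb ET_b \tag{13}
$$

for both branches, all $\varepsilon$ and $f$, and every unit vector $a$. Then, with probability one,

$$
\limsup_{t\to\infty}\ \frac1t\,\sup_{\varepsilon,f}\ln\|U(t)\|\le\lambda . \tag{14}
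$$

Thus a single realization controls all modes at once.

To see this, iterate Eq. (13) over $p$ blocks and average $a$ over the unit sphere. One has $|Ua|\ge\|U\|\,|a\cdot a_*|$, where $a_*$ is the leading right singular vector and the scalar product is real. It follows that $\mathbb E\ln\|U\|\le p\lambda\,\mathbb ET_b+C$ for $p$ blocks, with an absolute constant $C$. Now cut the infinite sequence into strings of $p$ blocks. There are finitely many possible strings, and their frequencies converge almost surely to their probabilities. For each string, $\ln\|U\|$ is bounded uniformly in $\varepsilon$ and $f$. Submultiplicativity bounds the left side of Eq. (14) by $\lambda+C/(p\,\mathbb ET_b)$, and we let $p\to\infty$.

If the block distribution is invariant under sign reversal, a long initial segment can be balanced by appending $o(t)$ further steps. Repeating it periodically gives a sign sequence with $\Gamma\le\lambda+o(1)$. Hence $\Gamma_{\rm clock}\le\lambda$.

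The simplest block is one fair random sign $\sigma$. In the interaction picture of $\omega$, Eq. (3) reads $\dot a=\sigma d\,L(t)a$, where the real-linear map $L$ satisfies $\|L\|\le2$ and $\|L+L^T\|\le2$. The $j$th Dyson term of $U_b^TU_b$ results from applying the map $X\mapsto L^TX+XL$ to the identity $j$ times. For $j\ge1$ its norm is at most $\frac12(4\delta)^j/j!$. Odd terms average to zero, so $\mathbb E|U_ba|^2\le\cosh^22\delta$. Jensen's inequality gives Eq. (13) with

$$
\lambda=\tau^{-1}\ln\cosh2\delta\le2d^2\tau .
$$

This proves the second statement of Eq. (4), for every $\mu$.

To reach the sharp constant, the signs should have a power spectrum proportional to $h$. Let $S(\theta)=\sum_\ell C_\ell e^{i\ell\theta}$ be the periodic extension of $h/(2\ln2)$ from $[-\pi,\pi]$. Then $C_0=1$, and two integrations by parts give

$$
C_\ell=\frac1{\pi\ell^2}\int_0^\pi S''(\theta)\,[(-1)^\ell-\cos\ell\theta]\,d\theta,\qquad\ell\ne0 .
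$$

Here $S''\ge0$, because $x/\sin x$ has nonnegative Taylor coefficients. Thus $C_\ell=O(\ell^{-2})$ has the sign $(-1)^\ell$, and

$$
2\sum_{\ell\ge1}|C_\ell|=S(\pi)-1=\frac{\pi^2}{8\ln2}-1<1 . \tag{15}
$$

This inequality allows us to realize $S$ with binary signs. Choose a lag $\ell\ge1$ with probability $2|C_\ell|$. Concatenate independent groups, each consisting of $\ell$ fair signs followed by the same signs multiplied by $(-1)^\ell$. Shift the result by a uniformly random offset modulo $2\ell$. With the probability left over in Eq. (15), use independent fair signs instead. The resulting process $\sigma_j$ is stationary and invariant under sign reversal, with $\mathbb E\,\sigma_j\sigma_{j+\ell}=C_\ell$.

The spectrum alone does not control the growth rate, because phase-sensitive terms survive at commensurate energies, as in the band-center anomaly of localization theory [10]. We handle them with echoes of many lengths. Fix a large integer $R$, and draw $q\in\{2,4,\dots,2R\}$ with probability proportional to $q^{-2}$. From a fresh copy of the process, form the block

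$$
(\sigma_0,\dots,\sigma_{q-1},-\sigma_0,\dots,-\sigma_{q-1}). \tag{16}
$$

Each block has zero sum, so it returns the uniform spin mixing orbit exactly to its starting point. The mean length $\Lambda=\mathbb E(2q)$ grows like $\ln R$.

Let $\sigma(s)$, $0\le s\le2q$, be the step function of the block, and define

$$
X(s)=\int_0^s\sigma,\qquad\beta_1=\int_0^{2q}\sigma\,e^{i\theta s}ds,\qquad\beta_2=\int_0^{2q}\sigma X\,e^{i\theta s}ds .
$$

Expand $\ln|U_ba|$ in powers of $g$, in the interaction picture of $\omega$. The linear term has zero mean. For fixed $R$, the terms beyond second order are $O(\delta^3)$. Replacing $\omega$ by $\varepsilon$ in the quadratic term costs $O(\delta^2\mu\tau)$. These errors are uniform in $\varepsilon$, $f$, and $a$.

For $\omega=\varepsilon$, the vector $\chi(t)=e^{iGA}e^{i\varepsilon t}a(t)$ has the same norm as $a(t)$ and obeys $i\dot\chi=ge^{2i\varepsilon t}e^{iGA}Be^{iGA}\bar\chi$. At the end of the block,

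$$
\chi=a-i\delta\beta_1B\bar a+\delta^2\big[\beta_3B^2a+\beta_2(AB+BA)\bar a\big]+O(\delta^3),
$$

where $\beta_3=\iint_{s'<s}\sigma(s)\sigma(s')e^{i\theta(s-s')}ds\,ds'$ has real part $|\beta_1|^2/2$. With $\varpi=(b^T\bar a)^2$, the coefficient of $\delta^2$ in $\ln|\chi|$ is

$$
|\beta_1|^2\big(|Ba|^2-\tfrac12|\varpi|^2\big)+\tfrac12\mathrm{Re}(\beta_1^2\varpi^2)+\mathrm{Re}\big[\beta_2\,\bar a^T(AB+BA)\bar a\big].
$$

Since $|Ba|^2\le|\varpi|\le1$, we conclude that

$$
\mathbb E\ln|U_ba|\le\delta^2\Big[\tfrac12\mathbb E|\beta_1|^2+\tfrac12|\mathbb E\beta_1^2|+2|\mathbb E\beta_2|\Big]+O_R(\tau^3). \tag{17}
$$

We estimate the three moments with constants independent of $\theta$ and $R$. Put

$$
w=e^{i\theta},\qquad e_0=\int_0^1e^{i\theta s}ds,\qquad e_1=\int_0^1(s-\tfrac12)e^{i\theta s}ds .
$$

The distribution of $q$ has two useful properties:

$$
\mathbb E(q\cos q\theta)\ge-C,\qquad \mathbb E|1-w^q|^2\le C|1-w^2| . \tag{18}
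$$

The first follows from Young's inequality $\sum_{j=1}^R\cos(jx)/j\ge-1$ [11]. The second follows from the Fourier series $\sum_{j\ge1}|1-e^{ijx}|^2/j^2=\pi|x|-x^2/2$, valid for $|x|\le\pi$.

We have $\beta_1=e_0(1-w^q)Z_q$ with $Z_q=\sum_{j<q}\sigma_jw^j$. At fixed $q$,

$$
\mathbb E|Z_q|^2=\sum_{|\ell|<q}(q-|\ell|)C_\ell w^\ell=qS(\theta)+O(\ln q),
$$

$$
|\mathbb EZ_q^2|=\Big|\sum_{|\ell|<q}C_\ell w^{|\ell|}\sum_{j=0}^{q-|\ell|-1}w^{2j}\Big|\le\frac C{|1-w^2|}.
$$

Averaging over $q$ and using Eq. (18) gives

$$
\mathbb E|\beta_1|^2\le\Lambda|e_0|^2S(\theta)+O(1),\qquad \mathbb E\beta_1^2=O(1).
$$

These bounds also hold at $w^2=1$, where $\beta_1=0$.

Integrating step by step, we also have

$$
\beta_2=\frac{e_0}2\sum_{j=0}^{2q-1}w^j\big[X(j+1)^2-X(j)^2\big]+e_1\sum_{j=0}^{2q-1}w^j .
$$

For $j<q$, the mean of the bracket is $\sum_{|\ell|\le j}C_\ell=S(0)+O(1/(j+1))$. For $j\ge q$, we have $X(j)=\sigma_{j-q}+\dots+\sigma_{q-1}$, so the mean is $-S(0)+O(1/(2q-j))$. At fixed $q$, the first sum thus has mean $S(0)(1-w^q)^2/(1-w)+O(\ln q)$. By Eq. (18), its average over $q$ is $O(1)$.

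The bracket in Eq. (17), divided by $\Lambda$, is therefore at most

$$
\tfrac12|e_0|^2S(\theta)+2|e_1|\min\Big\{1,\frac2{\Lambda|1-w|}\Big\}+O(1/\Lambda). \tag{19}
$$

The first term equals $1/(4\ln2)$ for $|\theta|\le\pi$ and is smaller elsewhere. The second is $O(\Lambda^{-1/2})$ unless $\theta$ lies within $\Lambda^{-1/2}$ of a point $2\pi j$. Near those points we use the uniform Lipschitz continuity of $e_0$ and $e_1$. At $\theta=0$, $e_1$ vanishes. At $\theta=2\pi j$ with $j\ge1$, we have $e_0=0$ and $2|e_1|=1/(\pi j)$. This resonance with the clock does not spoil the bound, because $1/\pi<1/(4\ln2)$.

Equation (13) thus holds with

$$
\lambda=d^2\tau\Big[\frac1{4\ln2}+O(\Lambda^{-1/2})\Big]+O_R(\tau^2).
$$

Letting $\tau\to0$ and then $R\to\infty$ completes the proof of Eq. (4). The long-run number of reversals per step is

$$
\frac{1-C_1}2+O(1/\Lambda)=\frac{\pi^2}{24\ln2}+O(1/\Lambda).
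$$

Eliminating $\tau$ in favor of $\nu$ gives the upper bound in Eq. (5).

Finally, we treat the nonlinear equation (1) in a three-dimensional harmonic trap, which may be anisotropic. Let $c_2(t)=\pm c$ with $0\le c\le c_0$. The signs come in independent blocks of duration at most $\tau_b$, drawn from a finite list with a distribution invariant under sign reversal. Both protocols above qualify, with $\tau_b=\tau$ and $\tau_b=4R\tau$. With $H=-\nabla^2/2M+V$ and $N$ atoms, define the spin density matrix and the spin-independent energy,

$$
\rho=\frac1N\int\psi\psi^\dagger\,d^3r,\qquad\mathcal E=\langle\psi,H\psi\rangle+\frac{c_0}2\int|\psi|^4d^3r .
$$

We show that, in trap units, every initial state of finite energy satisfies

$$
\mathbb E\max_{0\le s\le t}\|\rho(s)-\rho(0)\|\le C\sqrt{\tau_b(1+t)}\qquad\text{for all }t\ge0 . \tag{20}
$$

From here on, $C$ depends only on the trap, $c_0$, $N$, and an upper bound for $\mathcal E(0)$.

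The bound has no factor exponential in $t$, so the populations stay frozen for a time proportional to $1/\tau_b$. It also excludes domains. If nearly all atoms start in one spin state $\zeta$, then $1-\zeta^\dagger\rho\zeta$ stays small with high probability. This quantity equals $N^{-1}\int(|\psi|^2-|\zeta^\dagger\psi|^2)\,d^3r$. Its integrand is nonnegative, so contributions from different domains cannot cancel.

For the proof, let $D$ range over $1,\partial_i,x_i$, and set

$$
\|\psi\|_\Sigma=\sum_D\|D\psi\|_2,\qquad W(\psi)=\sum_D\|D\psi\|_6 .
$$

The first norm is equivalent to $\langle\psi,H\psi\rangle^{1/2}$. Mehler's formula bounds the kernel of $e^{-itH}$ by $C|t|^{-3/2}$ at short times. The endpoint Strichartz theorem [12] then gives $\int_0^1\|e^{-itH}\phi\|_6^2\,dt\le C\|\phi\|_2^2$. Positions and momenta evolve linearly in the trap, so also

$$
\int_0^1W(e^{-itH}\phi)^2\,dt\le C\|\phi\|_\Sigma^2 . \tag{21}
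$$

The Gagliardo-Nirenberg inequality $\|\psi\|_\infty^2\le C\|\psi\|_6\|\nabla\psi\|_6$, together with the Sobolev and Hölder inequalities, gives

$$
\|\psi\|_\infty^2+\|\nabla\psi\|_3^2\le C\|\psi\|_\Sigma W(\psi).
$$

Let $\mathcal N$ denote the cubic terms of Eq. (1). On bounded sets of the $\Sigma$ norm, it follows that

$$
\|\mathcal N(\psi)\|_\Sigma\le CW(\psi),\qquad\|\mathcal N(\psi)-\mathcal N(\phi)\|_\Sigma\le C[W(\psi)+W(\phi)]\,\|\psi-\phi\|_\Sigma . \tag{22}
$$

In the second estimate, terms in which the derivative does not act on $\psi-\phi$ are bounded by products such as $\|\psi\|_\infty\|\nabla\psi\|_3\|\psi-\phi\|_6$.

By Eqs. (21) and (22), Duhamel's formula is a contraction on short intervals in the norm $\sup_t\|\psi\|_\Sigma+(\int W^2dt)^{1/2}$. Hence there is a $t_0>0$ such that, starting from any state with $\mathcal E\le\mathcal E(0)+1$ and for any sequence of signs,

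$$
\sup_{0\le t\le t_0}\|\psi\|_\Sigma\le C,\qquad\int_0^{t_0}W^2dt\le C . \tag{23}
$$

The solution is global, because the total energy is conserved during each clock step and dominates $\langle\psi,H\psi\rangle$ when $c\le c_0$. We may assume $\tau_b\le t_0/2$ and $\tau_b(1+t)\le1$, since otherwise Eq. (20) is trivial.

Let $Q$ be $\mathcal E$ or an entry of $\rho$. Each is conserved when $c_2=0$, and in general $\dot Q=c_2(t)J_Q(\psi)$. With $\mathcal F=(\psi^\dagger\vec F\psi)\cdot\vec F$,

$$
J_\rho=-\frac iN\int[\mathcal F,\psi\psi^\dagger]\,d^3r,\qquad J_{\mathcal E}=\frac1M\,\mathrm{Im}\int\nabla\psi^\dagger\cdot\nabla(\mathcal F\psi)\,d^3r .
$$

Both pair $\psi$ with the cubic term $\mathcal F\psi$ through a form that is bounded in the $\Sigma$ norm. The two bounds of Eq. (22) therefore also hold for $J_Q$.

Call a block *good* if it starts before time $t$, and $\mathcal E\le\mathcal E(0)+1$ holds at its start and at the start of every earlier block. This property is determined by the past. For the $i$th block put $\alpha_i=\int W\,dt$, integrated over that block. The good blocks can be covered by at most $C(1+t)$ intervals to which Eq. (23) applies. By the Cauchy-Schwarz inequality, every realization satisfies

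$$
\sum_{\rm good}\alpha_i^2\le C\tau_b(1+t). \tag{24}
$$

The change of $Q$ during a good block is at most $C\alpha_i$, and its conditional mean is of higher order. To see this, compare the solutions $\psi^\pm$ generated from the same state by a block and by its negative. By Duhamel's formula, each stays within $C\alpha^\pm$ of the same linear evolution in the $\Sigma$ norm. Thus

$$
|\Delta Q^++\Delta Q^-|\le c\int|J_Q(\psi^+)-J_Q(\psi^-)|\,dt\le C(\alpha^++\alpha^-)^2 .
$$

The two blocks are equally likely, so

$$
|\mathbb E(\Delta Q_i\mid\text{past})|\le C\,\mathbb E(\alpha_i^2\mid\text{past}).
$$

Split the accumulated change of $Q$ over the good blocks into these conditional means and a martingale. By Eq. (24), the means contribute at most $C\tau_b(1+t)$ in expectation. By Doob's inequality and Eq. (24), the expected maximum of the martingale is at most $C\sqrt{\tau_b(1+t)}$. Motion inside a block adds at most $C\sqrt{\tau_b}$.

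Applied to $Q=\mathcal E$, these estimates and Markov's inequality show that all blocks starting before $t$ are good, except with probability at most $C\sqrt{\tau_b(1+t)}$. On the exceptional event we use $\|\rho(s)-\rho(0)\|\le1$. On its complement we apply the same estimates to the entries of $\rho$. This proves Eq. (20).

The improvement is large at accessible switching speeds. Take $d=2\pi\times5$ Hz, typical of $^{87}$Rb, and $\tau=0.1$ ms. Alternating signs leave a growth rate of about $2d/\pi=20\ \mathrm{s}^{-1}$ in a homogeneous polar state. Independent random signs of the same amplitude, on the same clock, keep every mode of every spin state below $2d^2\tau\approx0.2\ \mathrm{s}^{-1}$. This hundredfold reduction does not rely on the asymptotic construction, whose error bound decreases only slowly with $R$.

Our analysis is at the mean field level and omits photoassociation loss, Zeeman shifts, and dipolar forces. By Eq. (10), the sequences spread the gain over many modes without reducing its integral, so they do not remove spontaneous pair production. The lower bounds concern the infinite homogeneous gas and do not conflict with the trapped simulations of Ref. [2].

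In summary, the growth rate left by fixed modulation cycles can be reduced by an arbitrarily large factor at the same interaction amplitude. On a fast clock the optimal rate is $d^2\tau/(4\ln2)$, and it is reached by correlated random signs arranged in echoes. For unrestricted timing the optimal constant lies between $0.1875$ and $0.214$ in units of $d^2/\nu$, and its exact value remains open. In a harmonic trap, the random protocols localize the full nonlinear spin dynamics for a time proportional to the inverse clock step.

---

[1] W. Zhang, D. L. Zhou, M.-S. Chang, M. S. Chapman, and L. You, Phys. Rev. Lett. **95**, 180403 (2005); L. E. Sadler *et al.*, Nature **443**, 312 (2006).

[2] W. Zhang, B. Sun, M. S. Chapman, and L. You, Phys. Rev. A **81**, 033602 (2010).

[3] B.-Y. Ning, J. Zhuang, J. Q. You, and W. Zhang, Phys. Rev. A **84**, 013606 (2011); see also B.-Y. Ning, S. Yi, J. Zhuang, J. Q. You, and W. Zhang, Phys. Rev. A **85**, 053646 (2012).

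[4] T. M. Hoang *et al.*, Phys. Rev. Lett. **111**, 090403 (2013); H. Li, Z. Pu, M. S. Chapman, and W. Zhang, arXiv:1503.01828.

[5] R. Cruickshank, S. Lellouch, M. Bukov, E. Demler, N. Goldman, and E. Haller, arXiv:2606.31667.

[6] J. J. Thomson and J. I. Karush, Phys. Fluids **17**, 1608 (1974).

[7] F. M. Izrailev, V. Dossetti-Romero, A. A. Krokhin, and L. Tessieri, arXiv:physics/0403035.

[8] L. Viola and E. Knill, Phys. Rev. Lett. **94**, 060502 (2005); L. F. Santos and L. Viola, arXiv:quant-ph/0602168.

[9] L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, Berlin, 1987); for trace formulas obtained at zero spectral parameter, see J. Eckhardt and A. Kostenko, arXiv:1902.07898, and J. Eckhardt, A. Kostenko, and T. Kukuljan, arXiv:1906.05106.

[10] M. Kappus and F. Wegner, Z. Phys. B **45**, 15 (1981).

[11] W. H. Young, Proc. London Math. Soc. (2) **11**, 357 (1913).

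[12] M. Keel and T. Tao, Amer. J. Math. **120**, 955 (1998).
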